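\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[pro]{Definition}
\newtheorem{notation}[pro]{Notation}
\newtheorem{problem}[pro]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[pro]{Remark}
\newtheorem{ex}[pro]{Example}
\newtheorem{reminder}[pro]{Reminder}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\tm}{t_{\mathrm{mix}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KK}{\mathcal K}
\newcommand{\BB}{\mathcal B}
\newcommand{\pinc}{\mathcal P^{\scriptscriptstyle\nearrow}}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Cov}{Cov}
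\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}

\title[Systematic and random updates]{Systematic and random updates of the Ising model on an arbitrary graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the ferromagnetic Ising model without external field on a graph with $n$ vertices. Let $\tau$ be the total variation mixing time of its Glauber dynamics, which updates uniformly chosen vertices. It has long been suspected that updating the vertices in a fixed order changes the mixing time by logarithmic factors at most. The known general comparisons lose a power of $n$.

We prove that \emph{every} order mixes within $C\tau\log^4(3\tau)$ single-site updates, where $C$ is universal. Nothing is assumed about the graph or the temperature. For all orders but a proportion $n^{-7}$ we also prove the reverse comparison, with a fifth power of the logarithm.

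The proof is an order argument. A product of resampling kernels increases when factors are inserted, so a stretch of random updates lies below the supremum of all products of the same factors. We show that any scan approaches this supremum quickly. The same argument proves that, in bounded degree, single-site dynamics and dynamics with bounded blocks reach accuracy $1/(4n)$ in the same time, up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

This article has three main results, Theorems \ref{A}, \ref{B} and \ref{C}. The principal one is Theorem \ref{A}, which answers part (a) of Problem \ref{problem}: for the Ising model, no systematic scan is slower than random updating by more than logarithmic factors. Theorem \ref{B} answers part (b) for almost all scans. Theorem \ref{C} applies the method to block dynamics. All three use the idea with which Boubel and Juillet \cite{BJ} construct their Markov-quantile process.

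We state the results in \S\ref{ss:results}, compare them with the literature in \S\ref{ss:earlier}, and explain the idea in \S\ref{ss:insight}. The classical facts we use are stated in \emph{Reminders}.

\subsection{The problem and our results}\label{ss:results}

Let $G=(V,E)$ be a simple graph with $n\geq2$ vertices and let $\beta\geq0$. The Ising measure on $\Omega=\{-1,1\}^V$ is
\[
\pi(\sigma)=\frac1{Z_G}\exp\Bigl(\beta\sum_{\{u,v\}\in E}\sigma_u\sigma_v\Bigr).
\]

\begin{notation}
For $A\subset V$, the kernel $P_A$ resamples the spins of $A$ according to $\pi$, conditionally on the other spins. We write $P_v$ for $P_{\{v\}}$. A \emph{word} is a finite sequence $w=w_1\cdots w_r$ of vertices, and $P_w=P_{w_1}\cdots P_{w_r}$. An \emph{order} is a word $\alpha$ in which each vertex occurs exactly once. The \emph{Glauber dynamics} and the \emph{systematic scan} in the order $\alpha$ are
\[
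P=\frac1n\sum_{v\in V}P_v\qquad\text{and}\qquad S_\alpha=P_{\alpha_1}\cdots P_{\alpha_n}.
\]
For a kernel $K$ preserving $\pi$ we set
\[
d(K)=\max_\sigma\|K(\sigma,\cdot)-\pi\|_{\mathrm{TV}},\qquad \tm(K,\eps)=\min\{t:\ d(K^t)\leq\eps\},
\]
and $\tm(K)=\tm(K,1/4)$. Throughout, $\tau=\tm(P)$.
\end{notation}

One step of $S_\alpha$ makes $n$ updates, so the numbers to compare are $\tau$ and $n\,\tm(S_\alpha)$.

\begin{problem}\label{problem}
Up to logarithmic factors, uniformly in $G$, $\beta$ and $\alpha$:
\begin{itemize}
\item[\bf(a)] is $n\,\tm(S_\alpha)$ at most $\tau$?
\item[\bf(b)] is $\tau$ at most $n\,\tm(S_\alpha)$?
\end{itemize}
\end{problem}

Simulations mostly use scans, whereas theorems mostly concern $P$. Part (a) is what allows one to transfer the theorems to the simulations. Peres and Winkler \cite[\S3]{PW} record the belief that update schemes differ by logarithmic factors only, and note that their bounds are far from it. A sharper form of the question is among the open problems on the Ising model in the book of Levin, Peres and Wilmer \cite[\S23.1]{LPW}; see also Diaconis \cite{Di}.

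Our answer to (a) allows the order to change from one sweep to the next. Say that a word \emph{contains $R$ rounds} if it can be cut into $R$ consecutive pieces, each of which contains every vertex.

\begin{main}\label{A}
There is a universal constant $C$ such that, for every graph $G$, every $\beta\geq0$ and every order $\alpha$,
\[
n\,\tm(S_\alpha)\leq C\,\tau\log^4(3\tau).
\]
More generally, $d(P_u)\leq1/4$ for every word $u$ containing at least $C\frac\tau n\log^4(3\tau)$ rounds.
\end{main}

So whenever the Glauber dynamics mixes in polynomial time, every scan is as fast up to a factor $O(\log^4n)$. In all cases a scan needs at most $\tau^{1+o(1)}$ updates.

\begin{main}\label{B}
There is a universal constant $C$ such that, for every graph $G$ and every $\beta\geq0$, a proportion at least $1-n^{-7}$ of the orders $\alpha$ satisfy
\[
\tau\leq C\,n\,\tm(S_\alpha)\log^5(3\tau).
\]
\end{main}

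Another question of \cite[Chapter 23]{LPW} is whether updating blocks of bounded size changes the mixing time by more than a constant factor. Comparison of Dirichlet forms shows that it does not change the relaxation time by more. Call \emph{$b$-cover} a family $\BB$ of nonempty subsets of $V$ of size at most $b$, such that each vertex lies in at least one and at most $b$ of them.

\begin{main}\label{C}
Let $G$ have degrees at most $\Delta$, let $\BB$ be a $b$-cover, and set $Q=|\BB|^{-1}\sum_{B\in\BB}P_B$. There is a constant $C$, depending only on $(\beta,\Delta,b)$, such that
\[
C^{-1}\,\tm\bigl(P,\tfrac1{4n}\bigr)\leq\tm\bigl(Q,\tfrac1{4n}\bigr)\leq C\,\tm\bigl(P,\tfrac1{4n}\bigr).
\]
\end{main}

\begin{rem}[What is not proved]
The sharper form of Problem \ref{problem} in \cite{LPW} asks for a constant factor in (a) and a factor $\log n$ in (b). Our factors are larger. In Theorem \ref{A} some power of $\log\tau$ is needed (Example \ref{ex:bip}), but we do not claim that $4$ is the best one. Theorem \ref{B} leaves out a small set of orders. Theorem \ref{C} concerns accuracy $1/(4n)$; at accuracy $1/4$ it gives only a factor $O(\log n)$.
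\end{rem}

\subsection{Relations to earlier comparisons}\label{ss:earlier}

For general Gibbs samplers both parts of Problem \ref{problem} have a negative answer. Roberts and Rosenthal \cite{RR} and He, De Sa, Mitliagkas and R\'e \cite{HDMR} give models in which both mixing times are polynomial and their ratio is a power of $n$. Gaitonde and Mossel \cite{GM} prove that a scan always loses at most a factor $O(n^2\log(1/\min\pi))$, and that a polynomial bound holds in the other direction.

For monotone systems, which include ours, Peres and Winkler \cite[\S3]{PW} show that a scan started at the top state loses at most a factor $O(\sqrt{\Delta n})$, where $\Delta$ is the maximal degree. In the other direction they obtain a factor $n$, and a factor $2\log n$ for the alternating scan of a bipartite graph.

Sharp bounds for scans are known under hypotheses of high temperature type. These include Dobrushin conditions \cite{DGJ,Ha}, spatial mixing \cite{BCSV}, spectral independence \cite{BZ} and, most recently, approximate tensorization of entropy \cite{BR}. Theorem \ref{A} takes the mixing time itself as its only input, so it applies equally at critical and low temperatures. In bounded degree it follows from censoring and a commutation argument that we regard as folklore (Lemma \ref{lem:chains}). The difficulty is to remove the dependence on the degrees.

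\subsection{A first look at the proof: suprema of products}\label{ss:insight}

In \cite[\S4.1]{BJ}, Boubel and Juillet study ordered products of kernels on $[0,1]$, each of which is a conditional expectation. They let these products act on measures with monotone density, and observe that inserting a factor always moves the result in the same direction for the stochastic order. The finite products therefore have a supremum, which is also the limit of any sufficiently rich sequence of them. This is why their construction needs no regularity.

The kernels $P_v$ are conditional expectations too, and the same insertion property holds for them. In this setting it is the censoring inequality of Peres and Winkler \cite{PW}, which is older than \cite{BJ}; Fill and Kahn \cite{FK} expressed it as an order on kernels. From \cite{BJ} we take the passage to the supremum. Here the supremum of all products of the $P_v$, $v\in A$, is $P_A$, and it does not depend on any ordering of $A$. We use this in three steps.\smallskip

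-- We cut a sequence of random updates into windows, and bound each window by the supremum $P_A$, where $A$ is the set of its letters.\smallskip

-- A scan, censored outside $A$, converges to the same supremum. If the window is short, the random set $A$ is sparse, the model induced on it is at high temperature, and logarithmically many sweeps suffice.\smallskip

-- How short the windows must be depends on $G$ and $\beta$. We show that if they must be very short, then $\tau$ is very large. This removes all hypotheses.\smallskip

Simulating a block update by censored single-site updates is a device of \cite{PW}. The fact that sparse random blocks are at high temperature was used by Lee \cite{Lee} for parallel sampling. Chen and Feng \cite{CF} combine blocks of small induced degree with censoring to bound the mixing time of $P$.

\subsection{Organization of the paper}

In \S\ref{s:order} we set up the order on kernels, and in \S\ref{s:blocks} we prove two lemmas on blocks. Theorems \ref{A} and \ref{B} are proved in \S\ref{s:main}. Theorem \ref{C} is proved in \S\ref{s:C}, which does not depend on \S\S\ref{s:blocks}--\ref{s:main}. In \S\ref{s:last} we give an example and open questions.

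\subsection{Notation}

We denote by $M$ the adjacency matrix of $G$, by $\rho=\|M\|$ its Euclidean operator norm, and by $\Delta$ the maximal degree. For a matrix $N$ indexed by $V$, $N_A$ is its restriction to $A\times A$. We set $h_v(\sigma)=\beta\sum_{u\sim v}\sigma_u$, so that $P_v$ gives $v$ the spin $+1$ with probability $(1+\tanh h_v)/2$. The set $\Omega$ has the coordinatewise order, with extreme points $\oplus$ and $\ominus$. ``Increasing'' is meant in the weak sense. A \emph{subword} is a subsequence, not necessarily of consecutive letters.

\begin{reminder}\label{rem:basic}
Let $K$ preserve $\pi$.

{\bf(a)} \cite[Chapter 4]{LPW} The sequence $d(K^t)$ is nonincreasing, and $d(K^{kt})\leq(2d(K^t))^k$.

{\bf(b)} \cite[Chapters 12--13]{LPW} If $K$ is reversible, irreducible and aperiodic, and $f$ is not constant, then
\[
\tm(K,\eps)\geq\Bigl(\frac{\Var_\pi f}{\pi(f\cdot(I-K)f)}-1\Bigr)\log\frac1{2\eps}\qquad(0<\eps<\tfrac12).
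\]

{\bf(c)} (Chernoff) If $Np\geq2t$, then $\Prob(\Bin(N,p)<t)\leq e^{-Np/8}$.
\end{reminder}

\section{An order on update kernels}\label{s:order}

The material of this section is essentially known \cite{PW,FK,PrW}. We give proofs because we need a version with error terms.

\subsection{The order, insertion of factors, and suprema}

Let $\KK$ be the closed convex hull of the kernels $P_w$, the empty word included. It is stable under products, and under adjoints in $L^2(\pi)$, since each $P_v$ is self-adjoint. Its elements preserve $\pi$ and commute with the flip $\sigma\mapsto-\sigma$.

Every $K\in\KK$ is \emph{realized by a random increasing map} $\Phi:\Omega\to\Omega$, in the sense that $\Phi(\sigma)$ has law $K(\sigma,\cdot)$ for all $\sigma$. For $P_v$, compare $(1+\tanh h_v)/2$ with one uniform variable. The property passes to products and mixtures, and to limits because there are finitely many maps. Hence $Kf$ is increasing when $f$ is.

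Let $\pinc$ be the set of probability measures with increasing density with respect to $\pi$. It contains $\delta_\oplus$. The density of $(g\pi)K$ is $K^*g$, so every $K\in\KK$ maps $\pinc$ into itself.

\begin{defi}
For $K,K'\in\KK$ and $\delta\geq0$, we write $K\preceq_\delta K'$ if
\[
\nu K'f\leq\nu Kf+\delta\quad\text{for all }\nu\in\pinc\text{ and all increasing }f:\Omega\to[0,1].
\]
We write $\preceq$ for $\preceq_0$.
\end{defi}

As with the lower orthant order in \cite{BJ}, the larger kernel is the one that forgets more.

\begin{lem}\label{lem:rules}
All kernels below belong to $\KK$.
\begin{itemize}
\item[\bf(a)] If $K\preceq_\delta K'\preceq_{\delta'}K''$, then $K\preceq_{\delta+\delta'}K''$.
\item[\bf(b)] If $\|K(\sigma,\cdot)-K'(\sigma,\cdot)\|_{\mathrm{TV}}\leq\delta$ for all $\sigma$, then $K\preceq_\delta K'$.
\item[\bf(c)] If $K,K'$ are random and $K\preceq_\delta K'$ with probability at least $1-\delta'$, then $\E K\preceq_{\delta+\delta'}\E K'$.
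\item[\bf(d)] If $K_1\preceq_{\delta_1}K_1'$ and $K_2\preceq_{\delta_2}K_2'$, then $K_1K_2\preceq_{\delta_1+\delta_2}K_1'K_2'$.
\end{itemize}
\end{lem}

\begin{proof}
Points (a)--(c) are immediate. For (d), use $\nu K_1'\in\pinc$ and then the fact that $K_2f$ is increasing with values in $[0,1]$:
\[
\nu K_1'K_2'f\leq\nu K_1'K_2f+\delta_2\leq\nu K_1K_2f+\delta_1+\delta_2.\qedhere
\]
\end{proof}

\begin{lem}[Insertion and supremum]\label{lem:sup}
{\bf(a)} We have $I\preceq K$ for all $K\in\KK$. If $w$ is a subword of $u$, then $P_w\preceq P_u$.

{\bf(b)} For $A\subset V$, the kernel $P_A$ belongs to $\KK$. It is a least upper bound of the kernels $P_w$, where $w$ ranges over the words with letters in $A$.
\end{lem}

\begin{proof}
{\bf(a)} Two increasing functions on a two-point ordered set have nonnegative covariance. So for $f$ and $g$ increasing,
\begin{equation}\label{eq:cov}
\pi(gf)-\pi(g\,P_vf)=\pi\bigl(\Cov(g,f\mid\sigma_{V\setminus\{v\}})\bigr)\geq0.
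\end{equation}
Thus $I\preceq P_v$. Both assertions follow by Lemma \ref{lem:rules}(c)--(d) and passage to the limit.

{\bf(b)} Let $s$ enumerate $A$. Given the spins outside $A$, the kernel $P_s$ has positive entries and preserves the conditional measure. Hence $P_s^k\to P_A$. So $P_A\in\KK$, and any upper bound of the $P_w$ is an upper bound of $P_A$. Finally $P_w\preceq P_wP_A=P_A$ by (a).
\end{proof}

\subsection{Commuting letters}

If $u$ and $v$ are distinct and not adjacent, then $P_uP_v=P_vP_u$. Call \emph{chain} a word in which any two consecutive letters are equal or adjacent.

\begin{lem}\label{lem:chains}
If every chain that is a subword of $w$ is also a subword of $u$, then $P_w\preceq P_u$.
\end{lem}

\begin{proof}
For a nonempty subword $c$ of $u$, let $e(c)$ be the length of the shortest prefix of $u$ of which $c$ is a subword. Let $\varphi(i)$ be the maximum of $e(c)$ over the chains $c$ extracted from $w$ and ending at position $i$. Then $u_{\varphi(i)}=w_i$. Suppose that $j<i$ and that $w_j,w_i$ are equal or adjacent. Appending $w_i$ to a chain that realizes $\varphi(j)$ shows that $\varphi(j)<\varphi(i)$. So $\varphi$ is injective, and sorting the letters of $w$ according to $\varphi$ exchanges only commuting factors. The sorted word is a subword of $u$, and Lemma \ref{lem:sup}(a) applies.
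\end{proof}

\subsection{From the order to total variation}

\begin{lem}\label{lem:transfer}
If $K\preceq_\delta K'$, then $d(K')\leq2n\,(d(K)+\delta)$.
\end{lem}

\begin{proof}
Let $\Phi$ be a random increasing map realizing $K'$, and let $f_v=\one_{\{\sigma_v=1\}}$. If $\Phi(\oplus)=\Phi(\ominus)$, then $\Phi$ is constant. Therefore, using the flip symmetry,
\begin{align*}
d(K')\leq\Prob(\Phi(\oplus)\neq\Phi(\ominus))&\leq\sum_v\bigl(K'f_v(\oplus)-K'f_v(\ominus)\bigr)\\
&=2\sum_v\bigl(K'f_v(\oplus)-\tfrac12\bigr).
\end{align*}
Since $\delta_\oplus\in\pinc$ and $\pi(f_v)=\frac12$, we have $K'f_v(\oplus)\leq Kf_v(\oplus)+\delta\leq\frac12+d(K)+\delta$.
\end{proof}

\section{Two auxiliary results on blocks}\label{s:blocks}

\subsection{Speed of convergence to the supremum}

The next lemma is Dobrushin's argument for scans, in the spectral form due to Hayes \cite{Ha}; see also \cite{DGJ}.

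\begin{lem}\label{lem:dob}
If $\beta\|M_A\|\leq1/2$ and $u$ contains $k$ rounds, then $P_A\preceq_\delta P_u$ with $\delta=4n(2/3)^k$.
\end{lem}

\begin{proof}
The word $u$ has a subword $s=s_1\cdots s_k$ in which each $s_i$ enumerates $A$. By Lemmas \ref{lem:sup}(a) and \ref{lem:rules}(b), it suffices to show that $P_s(\sigma,\cdot)$ is within $\delta$ of $P_A(\sigma,\cdot)$ for every $\sigma$.

Set $y=\sum_{j\geq0}(\frac32\beta M_A)^j\one\in\R^A$. Then
\[
y\geq\one,\qquad\beta M_Ay\leq\tfrac23y,\qquad\sum_vy_v\leq|A|\sum_j(3/4)^j\leq4n.
\]
Apply the updates of $s$, with the same uniform variables, to a copy $X$ started at $\sigma$ and a copy $Y$ started from $P_A(\sigma,\cdot)$. The copies agree outside $A$, and the law of $Y$ never changes. Let $p_v$ be the current value of $\Prob(X_v\neq Y_v)$. As $\tanh$ is $1$-Lipschitz, an update at $v$ replaces $p_v$ by at most $\beta(M_Ap)_v$.

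Suppose that $p\leq cy$ before $s_i$. This remains true during $s_i$, and each coordinate is at most $\frac23cy_v$ once updated. Initially $p\leq y$, so at the end $\Prob(X\neq Y)\leq(2/3)^k\sum_vy_v\leq\delta$.
\end{proof}

\subsection{The norm of a random induced subgraph}

Bounds of the following type hold for general matrices; see Tropp \cite{Tr}. For adjacency matrices there is a short direct proof.

\begin{lem}\label{lem:sub}
Let $\eps,q>0$. Let $A$ be the set of vertices obtained in $s\leq\eps n$ uniform draws from $V$, with or without replacement. With probability at least $1-3ne^{-q}$,
\[
\|M_A\|\leq7q+3\eps\rho+5\sqrt{q\eps\Delta}.
\]
\end{lem}

\begin{proof}
Let $\xi_1,\dots,\xi_s$ be the draws, let $\psi:V\to[0,1]$, and set $Y=\sum_i\psi(\xi_i)$. With replacement, the inequality $e^t\leq1+2t$ on $[0,1]$ gives $\E e^Y\leq\exp(2\eps\sum_V\psi)$. The expectation of a convex function of $Y$ is no larger without replacement than with it \cite[Theorem 4]{Ho}. So in both cases, with probability at least $1-e^{-q}$,
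\begin{equation}\label{eq:chern}
\sum_{v\in A}\psi(v)\leq2\eps\sum_{v\in V}\psi(v)+q.
\end{equation}

Taking a Perron vector on each connected component, choose $z\in\R^V$ with positive entries and $Mz\leq\rho z$. Set $\theta=1+\eps\rho/q$, so that $\eps\rho/\theta\leq q$. Write
\[
M=N+D+D^{\mathsf T},\qquad\text{where } D_{uv}=M_{uv}\one_{\{z_v>\theta z_u\}}.
\]
The matrix $N$ is symmetric with entries in $\{0,1\}$, and $N_{uv}=1$ implies $z_v\leq\theta z_u$. For each $u\in V$, consider the three functions
\[
v\mapsto\frac{N_{uv}z_v}{\theta z_u},\qquad v\mapsto D_{uv},\qquad v\mapsto M_{uv}.
\]
They take values in $[0,1]$, and their sums are at most $\rho/\theta$, $\rho/\theta$ and $\Delta$. With probability at least $1-3ne^{-q}$, all $3n$ functions satisfy \eqref{eq:chern}, so that for every $u$:
\[
\sum_{v\in A}N_{uv}z_v\leq3q\theta z_u,\qquad\sum_{v\in A}D_{uv}\leq3q,\qquad\sum_{v\in A}M_{uv}\leq2\eps\Delta+q.
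\]
The first inequality gives $\|N_A\|\leq3q\theta=3q+3\eps\rho$. The other two bound the row sums and the column sums of $D_A$, so
\[
\|D_A\|\leq\sqrt{3q(2\eps\Delta+q)}\leq\sqrt{6q\eps\Delta}+\sqrt3\,q.
\]
We conclude with $\|M_A\|\leq\|N_A\|+2\|D_A\|$.
\end{proof}

\section{Comparison of random and systematic updates}\label{s:main}

In this section $L=\log(3\tau)$, and all implicit constants are universal. Since $d(I)\geq1/2$, we have $\tau\geq1$, hence $e^L\geq3$ and $L\geq1$.

\subsection{What the mixing time says about the graph}

Lemma \ref{lem:sub} involves $\rho$ and $\Delta$. We now bound both in terms of $\beta$ and $L$. This is where the absence of an external field matters.

\begin{reminder}[Griffiths' inequalities \cite{Gr,KS}]\label{rem:gks}
In the ferromagnetic Ising model without field, for every set $T$ of vertices, the expectation of $\prod_{u\in T}\sigma_u$ is nonnegative and does not decrease when edges are added.
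\end{reminder}

\begin{pro}\label{pro:apriori}
For every $G$ and every $\beta\geq 0$,
\[
n\leq e^L,\qquad\Delta\min(\beta,1)^2\leq4L,\qquad\beta\rho\leq8L^2.
\]
\end{pro}

\begin{proof}
\emph{Step 1: removing one vertex.} The function $f=\sigma_v$ has variance $1$, and
\[
\pi(f\cdot(I-P)f)=\frac1n\,\pi\Bigl(\frac1{\cosh^2h_v}\Bigr)\leq\frac1n\,\pi\Bigl(\frac1{\cosh h_v}\Bigr)=\frac{2Z_{G-v}}{nZ_G}.
\]
The last equality is obtained by summing over $\sigma_v$ first. Reminder \ref{rem:basic}(b) gives
\[
\frac{nZ_G}{2Z_{G-v}}\leq1+\frac\tau{\log2}\leq e^L.
\]
As $Z_G\geq2Z_{G-v}$ and $n\geq2$, we get $n\leq e^L$ and $Z_G/Z_{G-v}\leq e^L$.

Let $H$ be any subgraph of $G$ containing $v$, and let $\Gamma$ be the set of neighbours of $v$ in $H$. With $\langle\cdot\rangle$ denoting the Ising expectation on $H-v$,
\begin{align*}
\frac{Z_H}{Z_{H-v}}&=2\Bigl\langle\cosh\Bigl(\beta\sum_{u\in\Gamma}\sigma_u\Bigr)\Bigr\rangle\\
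&=2(\cosh\beta)^{|\Gamma|}\sum_{T\subset\Gamma,\ |T|\text{ even}}(\tanh\beta)^{|T|}\Bigl\langle\prod_{u\in T}\sigma_u\Bigr\rangle.
\end{align*}
By Reminder \ref{rem:gks} this is largest for $H=G$. So $Z_H\leq e^LZ_{H-v}$.\smallskip

\emph{Step 2: removing a set.} For $U\subset V$, let $e(U)$ be the number of edges inside $U$, and $d_U(w)$ the number of neighbours of $w$ in $U$. Let $H$ have vertex set $V$ and those edges of $G$ that meet $U$. Removing the vertices of $U$ one at a time, Step 1 gives $Z_H\leq e^{L|U|}2^{n-|U|}$. Keeping only the configurations equal to $+1$ on $U$ gives $Z_H\geq e^{\beta e(U)}\prod_{w\notin U}2\cosh(\beta d_U(w))$. Therefore
\begin{equation}\label{eq:star}
\beta e(U)+\sum_{w\notin U}\log\cosh(\beta d_U(w))\leq L|U|.
\end{equation}
We shall combine this with
\begin{equation}\label{eq:lc}
\log\cosh y\geq ay-a^2\qquad(y\in\R,\ 0\leq a\leq1).
\end{equation}
For $a<1$, write $\cosh y=\frac{1+a}2\frac{e^y}{1+a}+\frac{1-a}2\frac{e^{-y}}{1-a}$, and use the concavity of the logarithm and $\log(1\pm a)\leq\pm a$. The case $a=1$ follows by continuity.

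If $U$ is a single vertex of maximal degree, \eqref{eq:star} reads $\Delta\log\cosh\beta\leq L$. With $a=\min(\beta,1)/2$, \eqref{eq:lc} gives $\log\cosh\beta\geq\min(\beta,1)^2/4$. This proves the bound on $\Delta$.\smallskip

\emph{Step 3: the norm.} Let $U,W\subset V$ with $1\leq|U|\leq|W|$, and set $a=\sqrt{|U|/|W|}$. By \eqref{eq:star} and \eqref{eq:lc},
\begin{align*}
\beta\,\one_U^{\mathsf T}M\one_W&\leq2\beta e(U)+\sum_{w\in W\setminus U}\beta d_U(w)\\
&\leq2L|U|+\frac{L|U|}a+a|W|\leq4L\sqrt{|U||W|}.
\end{align*}
By symmetry the final bound holds for all $U$ and $W$. We pass from sets to vectors in the usual way, at the cost of a logarithm (compare \cite{BN}). Let $x$ be a nonnegative unit vector with $x^{\mathsf T}Mx=\rho$. Number the vertices so that $x_1\geq\dots\geq x_n$, and set $x_{n+1}=0$. Then $x=\sum_k(x_k-x_{k+1})\one_{\{1,\dots,k\}}$, so
\[
\beta\rho\leq4L\Bigl(\sum_k(x_k-x_{k+1})\sqrt k\Bigr)^2=4L\Bigl(\sum_kx_k\bigl(\sqrt k-\sqrt{k-1}\bigr)\Bigr)^2.
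\]
By the Cauchy--Schwarz inequality this is at most $4L\sum_{k\leq n}1/k\leq4L(1+\log n)\leq8L^2$.
\end{proof}

\subsection{A random word lies below a few rounds}

The next proposition is the core of the paper. Note that its exceptional event does not depend on $u$.

\begin{pro}\label{pro:key}
Set $\delta=e^{-7L}$. There is an integer $R=O(L^3)$ with the following property. Let $w$ be either a word of $n$ independent uniform letters or a uniformly random order. With probability at least $1-\delta$,
\[
P_w\preceq_\delta P_u\quad\text{for every word $u$ containing $R$ rounds.}
\]
\end{pro}

\begin{proof}
\emph{First case: $\Delta\leq10^6L^3$.} Set $R=\lceil e^2(\Delta+1)+8L\rceil$. There are at most $n(\Delta+1)^{R-1}$ chains of length $R$. For both laws of $w$, a given word of length $R$ is a subword of $w$ with probability at most $1/R!$. So the probability that $w$ contains a chain of length $R$ is at most
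\[
n\bigl(e(\Delta+1)/R\bigr)^R\leq ne^{-R}\leq\delta.
\]
If $u$ contains $R$ rounds, every word of length at most $R$ is a subword of $u$. Outside the above event, Lemma \ref{lem:chains} therefore gives $P_w\preceq P_u$.\smallskip

\emph{Second case: $\Delta>10^6L^3$.} Proposition \ref{pro:apriori} then gives
\[
\beta L\leq0.002,\qquad\beta^2\Delta\leq4L,\qquad\beta\rho\leq8L^2.
\]
Set $\eps=10^{-4}L^{-2}$ and $q=10L$. Since $n>\Delta$, we have $\eps n\geq100$. Cut $w$ into $m$ consecutive nonempty windows of length at most $\eps n$, with $m\leq1+2/\eps$ and $m\leq n$. Let $A_1,\dots,A_m$ be their sets of letters. By Lemma \ref{lem:sup}(b),
\begin{equation}\label{eq:windows}
P_w\preceq P_{A_1}\cdots P_{A_m}.
\end{equation}
Apply Lemma \ref{lem:sub} to each window. Outside an event of probability at most $3n^2e^{-10L}\leq\delta$, we have for all $i$:
\[
\beta\|M_{A_i}\|\leq70\beta L+3\eps\beta\rho+5\sqrt{q\eps\beta^2\Delta}\leq0.14+0.0024+5\sqrt{0.004}<\tfrac12.
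\]
Set $k=\lceil28L\rceil$ and $R=mk=O(L^3)$. A word $u$ containing $R$ rounds is a concatenation of $m$ words containing $k$ rounds each. Lemmas \ref{lem:dob} and \ref{lem:rules}(d) give $P_{A_1}\cdots P_{A_m}\preceq_{\delta'}P_u$, where
\[
\delta'=4nm(2/3)^k\leq e^{4L}e^{-11L}=\delta.
\]
With \eqref{eq:windows}, this ends the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{B}}

We keep $\delta$ and $R$ from Proposition \ref{pro:key} and set $r=\lceil\log_2(16n)\rceil$. Then $r=O(L)$ and $r\leq3n$. Both proofs end with the same step.

\begin{lem}\label{lem:end}
Let $K\in\KK$ satisfy $\tm(K)\leq\tau$, and set $j=r\,\tm(K)$. If $K\preceq_{2\delta}K_i'$ for $i=1,\dots,j$, then $d(K_1'\cdots K_j')\leq1/4$.
\end{lem}

\begin{proof}
We have $K^j\preceq_{2j\delta}K_1'\cdots K_j'$, and $d(K^j)\leq2^{-r}\leq1/(16n)$ by Reminder \ref{rem:basic}(a). Moreover $j\leq3n\tau$ and $96n^2\tau\leq32e^{3L}\leq e^{7L}$, so $2j\delta\leq1/(16n)$. Apply Lemma \ref{lem:transfer}.
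\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The kernel $P^n$ is the mean of $P_w$, where $w$ has $n$ independent uniform letters. By Proposition \ref{pro:key} and Lemma \ref{lem:rules}(c), $P^n\preceq_{2\delta}P_{u'}$ for every word $u'$ containing $R$ rounds. Besides, $\tm(P^n)=\lceil\tau/n\rceil\leq\tau$. By Lemma \ref{lem:end}, $d(P_u)\leq1/4$ as soon as $u$ contains $Rr\lceil\tau/n\rceil$ rounds. Since $n\leq3\tau$, this number is $O(L^4\tau/n)$. Taking for $u$ a power of $\alpha$ gives the bound on $\tm(S_\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
A proportion at least $1-\delta\geq1-n^{-7}$ of the orders satisfy the conclusion of Proposition \ref{pro:key}. Let $\alpha$ be one of them. We may assume $\tm(S_\alpha)\leq\tau$, since otherwise there is nothing to prove.

Set $\ell=\lceil n\log(Rn/\delta)\rceil=O(nL)$. A word of $\ell$ independent uniform letters misses some vertex with probability at most $ne^{-\ell/n}\leq\delta/R$. So a word of $R\ell$ such letters contains $R$ rounds with probability at least $1-\delta$, and $S_\alpha\preceq_{2\delta}P^{R\ell}$. Lemma \ref{lem:end} gives
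\[
\tau\leq R\,\ell\,r\,\tm(S_\alpha)=O\bigl(nL^5\,\tm(S_\alpha)\bigr).\qedhere
\]
\end{proof}

\section{Comparison of block and single-site updates}\label{s:C}

In this section constants depend on $(\beta,\Delta,b)$ only. Approximating each $P_B$ in total variation would cost a factor $\log n$. We avoid this by showing that a bounded product is already halfway to the supremum, with no error term.

\begin{lem}\label{lem:half}
There is a constant $k$ such that, for every $B\subset V$ with $|B|\leq b$ and every enumeration $s$ of $B$, we have $\frac12(I+P_B)\preceq P_s^k$.
\end{lem}

\begin{proof}
Fix the spins outside $B$, and let $\Cov$ refer to the conditional measure on $\{-1,1\}^B$. Let $f$ and $g$ be indicators of increasing subsets of $\{-1,1\}^B$. Inequality \eqref{eq:cov} also holds for the conditional measure, so the sequence $c_k=\Cov(g,P_s^kf)$ is nonincreasing. It tends to $0$. Hence either it vanishes identically or $c_0>0$, and in both cases
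\begin{equation}\label{eq:half}
\Cov(g,P_s^kf)\leq\tfrac12\Cov(g,f)
\end{equation}
for all large $k$. Up to relabelling, there are boundedly many choices of the graph on $B$, the boundary fields, $s$, $f$ and $g$. So one $k$ suits them all.

An increasing function is a constant plus a nonnegative combination of such indicators, so \eqref{eq:half} holds for all increasing $f$ and $g$. Averaging over the spins outside $B$, we get $\pi(g\,P_s^kf)\leq\frac12\pi(gf)+\frac12\pi(g\,P_Bf)$ for all increasing $f,g$ on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Write $t^*(K)=\tm(K,1/(4n))$ and $\eta=1/(48n^2)$. We have $n/b\leq|\BB|\leq bn$. We begin with three observations, valid for $K\in\{P,Q\}$ and $K'\in\KK$.\smallskip

{\bf(i)} For $f=\sigma_v$ we have $\pi(f\cdot(I-K)f)\leq b^2/n$. By Reminder \ref{rem:basic}(b), and since $t^*(K)\geq1$, there is a constant $c>0$ with $t^*(K)\geq cn\log n$.\smallskip

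{\bf(ii)} By Reminder \ref{rem:basic}(a), $d(K^{3t^*(K)})\leq(2n)^{-3}\leq3\eta$. So by Lemma \ref{lem:transfer}, the relation $K^{3t^*(K)}\preceq_{3\eta}K'^N$ implies $t^*(K')\leq N$.\smallskip

{\bf(iii)} Suppose that $(1-p)I+pK\preceq K'$ for a constant $p>0$. Then $K^{3t^*(K)}\preceq_\eta K'^N$ for some $N$ with $t^*(K)\leq N=O(t^*(K))$. Indeed, $\E K^J\preceq K'^N$, where $J$ has law $\Bin(N,p)$, and $K^{3t^*(K)}\preceq K^J$ when $J\geq3t^*(K)$. By Reminder \ref{rem:basic}(c) and (i), this fails with probability at most $\eta$ if $N$ is a large enough constant multiple of $t^*(K)$.\smallskip

\emph{Blocks are not slower.} Since $P_v\preceq P_B$ for $v\in B$, we have
\[
\frac1{|\BB|}\sum_{B\in\BB}\frac1{|B|}\sum_{v\in B}P_v\preceq Q.
\]
On the left each $P_v$ has weight at least $1/(b^2n)$. Hence $(1-b^{-2})I+b^{-2}P\preceq Q$, and $t^*(Q)=O(t^*(P))$ by (iii) and (ii).\smallskip

\emph{Blocks are not faster.} Enumerate each block $B$ by a word $s_B$, and set $Q'=|\BB|^{-1}\sum_BP_{s_B}^k$. By Lemma \ref{lem:half}, $\frac12(I+Q)\preceq Q'$. By (iii),
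\begin{equation}\label{eq:QQ}
Q^{3t^*(Q)}\preceq_\eta Q'^N\quad\text{with}\quad cn\log n\leq N=O(t^*(Q)).
\end{equation}
Now $Q'^N=\E P_w$, where $w=s_{B_1}^k\cdots s_{B_N}^k$ and the $B_i$ are independent and uniform in $\BB$.

Call two blocks \emph{close} if they contain equal or adjacent vertices. Each block is close to at most $\kappa=b^2(\Delta+1)$ blocks. The probability that $(B_i)_{i\leq N}$ has a subsequence of length $\ell$ whose consecutive terms are close is at most
\[
\binom N\ell\Bigl(\frac\kappa{|\BB|}\Bigr)^{\ell-1}\leq bn\Bigl(\frac{eb\kappa N}{n\ell}\Bigr)^\ell.
\]
Since $N/n\geq c\log n$, this is at most $\eta$ for $\ell=\lceil C_1N/n\rceil$ with $C_1$ a large constant. Outside this event, every chain in $w$ has at most $\ell'=kb\ell$ letters.

Let $u$ be a word of $N'=C_2n\ell'$ independent uniform letters, where $C_2\geq2$ is an integer. A given word of length $\ell'$ fails to be a subword of $u$ with probability $\Prob(\Bin(N',1/n)<\ell')\leq e^{-C_2\ell'/8}$. There are at most $n(\Delta+1)^{\ell'}$ chains of length $\ell'$, and every shorter chain extends to one of them. As $\ell'\geq cC_1\log n$, we can choose the constant $C_2$ so that, with probability at least $1-\eta$, all these chains are subwords of $u$.

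Lemmas \ref{lem:chains} and \ref{lem:rules}(c) now give $Q'^N\preceq_{2\eta}P^{N'}$. With \eqref{eq:QQ} and (ii), we obtain $t^*(P)\leq N'=O(t^*(Q))$.
\end{proof}

\section{An example and open questions}\label{s:last}

\subsection{The logarithm in Theorem \ref{A}}

The following example adapts the ``two islands'' model of \cite{HDMR}. We include it only to show that the bound of Theorem \ref{A} has the right form. Constants are universal.

\begin{ex}\label{ex:bip}
Take $\beta=1$ and the complete bipartite graph with sides $U$ and $W$ of even size $m\geq4$. Let $\alpha$ list $U$ and then $W$, so that $S_\alpha=P_UP_W$. We claim that
\[
n\,\tm(S_\alpha)\geq c\,\tau\log^{1/4}(3\tau).
\]
Let $x$ and $y$ be the sums of the spins on the two sides. They are even, and a configuration has weight $e^{xy}$. Write $Z=Z_G$ and $N_x=\binom m{(m+x)/2}$.

\emph{The scan.} Treating $x=0$ and $x\neq0$ separately, we find $\pi(xy\leq0)\leq p$, where $p=3\cdot2^mN_0/Z$. Since $Z\geq e^{m^2}$, we have $p\leq1/3$, and the set $F=\{x>0,\,y>0\}$ has measure in $[\frac13,\frac12]$. Each of $P_U$ and $P_W$ changes only one of $x$ and $y$, so it can leave $F$ only by entering $\{xy\leq0\}$. For the stationary scan $(X_t)$ and $t=\tm(S_\alpha)$, this gives $\frac13\cdot\frac14\leq\Prob(X_0\in F,X_t\notin F)\leq2tp$. Hence $\tm(S_\alpha)\geq cZ/(2^mN_0)$.

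\emph{The Glauber dynamics.} Under $P$, the pair $(x,y)$ is a reversible Markov chain. Give each of its edges its stationary flow as conductance. For even $x$ with $0\leq x\leq m-2$, consider the two edges $(x,x)\to(x+2,x)\to(x+2,x+2)$. Each gathers at least $mN_{x+2}^2/2$ single flips, of flow at least $e^{x^2}/(2nZ)$ each. Moreover, for $0\leq k\leq m/2$,
\[
\frac{N_{2k}}{N_0}=\prod_{j=1}^k\frac{m/2-j+1}{m/2+j}\geq\binom{2k}k^{-1}\geq4^{-k}.
\]
So each of these edges has resistance at most $8\cdot4^{x+2}e^{-x^2}Z/N_0^2$. Summing, and using the flip symmetry, the effective resistance between $\ominus$ and $\oplus$ is $O(Z/N_0^2)$. This resistance equals the commute time \cite[\S10.3]{LPW}. In the monotone coupling, all copies have merged once the lowest one reaches $\oplus$. Thus $\tau=O(Z/N_0^2)$.

It follows that $n\,\tm(S_\alpha)/\tau\geq cmN_0/2^m\geq c'\sqrt m$, whereas $\log(3\tau)=O(m^2)$. This proves the claim.
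\end{ex}

\subsection{Open questions}

\subsubsection{The exponent}
The infimum of the exponents that can replace $4$ in Theorem \ref{A} lies between $1/4$ and $4$. What is its value?

\subsubsection{Unequal couplings}
Proposition \ref{pro:key} handles strong couplings by commutation and weak ones by suprema. If the coupling depends on the edge, both kinds may meet in one window, and our proof does not apply. Does Theorem \ref{A} still hold?

\subsubsection{Constant accuracy for blocks}
Lemma \ref{lem:transfer} loses a factor $n$ when passing from the initial state $\oplus$ to an arbitrary one. This is the reason for the accuracy $1/(4n)$ in Theorem \ref{C}. Does that theorem hold at accuracy $1/4$?

\end{document}
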